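\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Ex}[Lemma]{Example}
\newtheorem{question}[Lemma]{Question}
\theoremstyle{remark}
\newtheorem{Rem}[Lemma]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Kdim}{\operatorname{Kdim}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\No}{\mathbb{N}_0}

\title[Big projective objects in locally noetherian categories]{Big projective objects in locally noetherian categories: exact products give a projective generator}
\author{Claude}
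\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Grothendieck category with a projective generator has exact products. We prove the converse for locally noetherian categories. This answers a question of Kanda and settles the locally noetherian case of a problem of Cuadra and Simson on categories with enough flat objects. More generally, the converse holds whenever the category is generated by finitely generated objects with Krull dimension. An example shows that Gabriel dimension is not enough.

The projective objects we find are countably generated, and they are assembled from finitely generated data, in the same way as big projective modules are assembled from idempotent ideals. As an application, every idempotent ideal of a right noetherian ring is the trace of a projective \emph{right} module; Whitehead's theorem gives a projective \emph{left} module. We deduce that the classification of projective right modules over noetherian semilocal rings needs the chain condition only on the right.
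\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Exactness of products, Grothendieck's condition AB4$^*$, is one of the first consequences of having enough projective objects. In general it is strictly weaker: there are nonzero Grothendieck categories with exact products in which the only projective object is $0$, see \cite{Roos06}. It has taken longer to understand whether finiteness conditions on the category close this gap.

Cuadra and Simson \cite{CS} asked whether a locally finitely presented Grothendieck category with enough flat objects has enough projectives. Martini, Parra, Saor\'\i n and Virili \cite{MPSV} showed that, for such categories, having enough flat objects is the same as having exact products. They answered the question in the negative with a locally coherent example, and they obtained positive results for several classes of categories. They also recorded a question of Djament \cite[Problem~5.13]{MPSV}, whose locally noetherian case they left open:

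\begin{question}\label{q1}
Is every locally noetherian Grothendieck category with exact products generated by finitely generated projective objects?
\end{question}

Kanda \cite{Kanda} has shown that the answer is no, even when there is a noetherian generator. His example is a quotient of the category of modules over one of the endomorphism rings studied by Herbera, P\v r\'\i hoda and Wiegand in \cite[\S 8]{HPW}. That category does have a projective generator, which is not finitely generated. So Kanda ends the introduction of \cite{Kanda} with the following problem.

\begin{question}\label{q2}
Is there a locally noetherian Grothendieck category with exact products and without a projective generator?
\end{question}

We prove that there is none. \emph{In a locally noetherian Grothendieck category with exact products, every noetherian object is a quotient of a countably generated projective object.} By Kanda's example, ``countably generated'' cannot be improved to ``finitely generated''.

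Our approach comes from the theory of big projective modules, as it is used in \cite{HPW} and developed in \cite{Whitehead,Fair,Traces}. There, an infinitely generated projective module is controlled by finitely generated data attached to an idempotent ideal. It is the limit of a sequence of matrices $x_n$ satisfying relations $y_nx_nx_{n-1}=x_{n-1}$. Moreover, projective modules lift modulo a trace ideal, so one can factor out the part already accounted for and work in the quotient. We carry out both steps in a category that is not known in advance to have any projective object. The role of the idempotent ideal is played by the morphisms that lift along every epimorphism.

There is one obstacle, and it can be seen for rings. Let $I$ be an idempotent ideal of a ring $R$. The quotient of $\Mod R$ by the right modules annihilated by $I$ has exact products. It has a projective generator precisely when $I$ is the trace of a projective right module \cite[Theorem~5.7]{MPSV}. Whitehead's theorem \cite[Corollary~2.7]{Whitehead} provides such a module if $I$ is finitely generated as a \emph{left} ideal. But the hypothesis that makes the quotient locally noetherian is that $R$ is \emph{right} noetherian. This hypothesis gives equations $a=ah$, with $a$ a row and $h$ a square matrix over $I$, whereas a projective right module needs equations $x=hx$, with $x$ a column. The new ingredient of this paper is an argument with Krull dimension that passes from the first kind of equation to the second.

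\bigskip

We now describe the content of the sections.

In \S\ref{s:morphisms} we introduce projective morphisms, and we adapt to Grothendieck categories the construction of projective modules as direct limits. The ideas in this section are known; we include the short proofs. In \S\ref{s:krull} we prove the lemma on Krull dimension mentioned above, Lemma~\ref{key}.

These tools are put together in \S\ref{s:main}. The main result is Theorem~\ref{main}: exact products and the existence of a projective generator are equivalent for every Grothendieck category generated by finitely generated objects with Krull dimension. Corollary~\ref{noetherian} answers Question~\ref{q2}, and also the question of Cuadra and Simson for locally noetherian categories.

In \S\ref{s:rings} we return to rings. Theorem~\ref{trace} shows that the idempotent ideals of a right noetherian ring are traces of projective modules on both sides. The descriptions of countably generated projective modules in \cite{Fair,HP} and \cite[\S\S 3--4]{HPW} are given for rings that are noetherian on both sides. For semilocal rings, Corollary~\ref{semilocal} removes the hypothesis on the left.

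Finally, \S\ref{s:example} marks the limit of Theorem~\ref{main}. We construct a nonzero locally finitely presented category with exact products in which every nonzero object contains a nonzero noetherian subobject, and which has no nonzero projective object.

\medskip

Throughout, $\A$ is a Grothendieck category and morphisms are composed from right to left. An object is \emph{finitely generated} if it is not a directed sum of proper subobjects, and \emph{countably generated} if it is a countable sum of finitely generated subobjects. We call $\A$ \emph{locally finitely generated} (respectively, \emph{locally noetherian}) if it has a generating set of finitely generated (respectively, noetherian) objects. Rings have an identity, except in \S\ref{s:example}, and $\Mod R$ is the category of right $R$-modules. The \emph{trace} $\Tr(P)$ of a module $P$ is the sum of the images of all homomorphisms $P\to R$.

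\section{Projective morphisms and direct limits}\label{s:morphisms}

We use freely the following standard facts about a locally finitely generated category, cf.\ \cite[Chapter~V]{St}. The finitely generated objects form an essentially small class, closed under quotients and finite direct sums. Every object is the directed sum of its finitely generated subobjects. A finitely generated subobject of a directed sum lies in one of the terms. An epimorphism onto a finitely generated object restricts to an epimorphism on some finitely generated subobject of its source.

\begin{Def}
A morphism $f\colon A\to M$ is \emph{projective} if, for every epimorphism $p\colon E\to M$, there is $f'\colon A\to E$ with $pf'=f$.
\end{Def}

\begin{Lemma}\label{ideal}
The projective morphisms form a two-sided ideal of $\A$. In particular, a morphism between finite direct sums is projective if all its matrix entries are.
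\end{Lemma}

\begin{proof}
Closure under sums and under composition on the right is clear. Let $f\colon A\to M$ be projective, let $g\colon M\to N$ be any morphism, and let $E\to N$ be an epimorphism. Then $E\times_NM\to M$ is an epimorphism, so $f$ lifts to $E\times_NM$. Hence $gf$ lifts to $E$.
\end{proof}

Projective epimorphisms are the projective effacements of Grothendieck. Their relation with exact products is due to Roos, see \cite[\S1]{Roos06}. We need the following form of it.

\begin{Prop}\label{effacement}
Let $\A$ be locally finitely generated with exact products. For every finitely generated object $N$ there is a projective epimorphism $M\to N$ with $M$ finitely generated.
\end{Prop}

\begin{proof}
Let $p_i\colon E_i\to N$, $i\in\Lambda$, be a set of representatives of the epimorphisms onto $N$ with finitely generated source. The product $\prod E_i\to N^\Lambda$ is an epimorphism. Its pullback along the diagonal $N\to N^\Lambda$ is an epimorphism $p\colon E\to N$ that factors through every $p_i$. Any epimorphism onto $N$ restricts to one of the $p_i$, so $p$ is projective. Now restrict $p$ to a finitely generated subobject of $E$ that maps onto $N$.
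\end{proof}

For modules, the next construction goes back to Whitehead \cite{Whitehead}; see also \cite[Lemma~1.3]{Traces} and \cite[\S10]{HPW}. There the terms of the sequence are free modules. It is enough that the morphisms be projective.

\begin{Prop}\label{telescope}
Let
\[
M_0\xrightarrow{x_0}M_1\xrightarrow{x_1}M_2\xrightarrow{x_2}\cdots
\]
be a sequence of projective morphisms, with direct limit $P$. Assume that for each $n\ge1$ there is $y_n\colon M_{n+1}\to M_n$ such that
\[
y_nx_nx_{n-1}=x_{n-1}.
\]
Then $P$ is projective, and $x_0$ factors through $P$.
\end{Prop}

\begin{proof}
The canonical morphisms $u_n\colon M_n\to P$ are projective, because $u_n=u_{n+1}x_n$. Let $p\colon E\to P$ be an epimorphism. We construct $s_n\colon M_n\to E$, for $n\ge1$, such that
\[
ps_n=u_n\qquad\text{and}\qquad s_{n+1}x_nx_{n-1}=s_nx_{n-1}.
\]
Let $s_1$ be any lifting of $u_1$. Given $s_n$, choose a lifting $v$ of $u_{n+1}$ and put
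\[
s_{n+1}=v+(s_n-vx_n)y_n .
\]
Since $p(s_n-vx_n)=0$, we have $ps_{n+1}=u_{n+1}$. Also
\[
s_{n+1}x_nx_{n-1}=vx_nx_{n-1}+(s_n-vx_n)x_{n-1}=s_nx_{n-1}.
\]
The morphisms $s_{n+1}x_n\colon M_n\to E$ are therefore compatible with the sequence, and they lift the $u_n$. They define a section of $p$. So every epimorphism onto $P$ splits, and $P$ is projective.

For the last claim, put $g_0=x_0$ and $g_n=y_1\cdots y_nx_n\colon M_n\to M_1$. Then $g_nx_{n-1}=g_{n-1}$ for all $n\ge 1$. Hence there is $g\colon P\to M_1$ with $gu_0=x_0$.
\end{proof}

\section{Monomorphisms of objects with Krull dimension}\label{s:krull}

Krull dimension is meant in the sense of Rentschler and Gabriel. Thus $\Kdim 0=-1$, and, for an ordinal $\alpha$, one has $\Kdim X\le\alpha$ if in every descending chain of subobjects of $X$ all but finitely many factors have Krull dimension less than $\alpha$. An object \emph{has Krull dimension} if this holds for some $\alpha$.

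We recall three basic facts. They are proved for modules in \cite[\S1]{GR} and \cite[Chapter~6, \S\S1--2]{MR}, by arguments that involve only the lattice of submodules and apply unchanged in a Grothendieck category.

\begin{Rem}\label{facts}
\begin{enumerate}
\item Every noetherian object has Krull dimension.
\item If $U\subseteq X$, then $X$ has Krull dimension if and only if $U$ and $X/U$ do. In this case $\Kdim X=\max\{\Kdim U,\Kdim X/U\}$.
\item An object with Krull dimension contains no infinite direct sum of nonzero subobjects.
\end{enumerate}
\end{Rem}

The next lemma is the only place where a chain condition enters the proof of the main theorem. For noetherian objects, Step~1 of its proof suffices. Step~2 uses a device of Lenagan \cite{Lenagan} for producing an infinite direct sum from an ascending chain and a descending chain.

\begin{Lemma}\label{key}
Let $Y$ and $Z$ be objects with Krull dimension. Let
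\[
a\colon Y\to X,\qquad b\colon Z\to Y,\qquad c\colon Y\to Z,\qquad g\colon Z\to Z
\]
be morphisms such that $abc=a$ and $bg=0$. If $g$ is a monomorphism, then $a=0$.
\end{Lemma}

\begin{proof}
Suppose that $a\ne0$.

\smallskip
\noindent\textbf{Step 1.} Among the subobjects $U\subseteq Y$ with $a(U)\neq0$, choose one of least Krull dimension $\alpha$. Put $V=c(U)$, so that $\Kdim V\le\alpha$. Since $a(b(V))=a(U)\ne0$, the choice of $\alpha$ gives $\Kdim b(V)\ge\alpha$. Define
\[
T_n=V+gV+\cdots+g^nV,\qquad T=\sum_{n\ge0}T_n\subseteq Z .
\]
Then $\Kdim T_n\le\alpha$ for all $n$, and $T=V+gT$. As $bg=0$, the morphism $b$ induces an epimorphism $T/gT\to b(V)$. As $g$ is a monomorphism, $g^kT/g^{k+1}T\cong T/gT$. Therefore
\begin{equation}\label{factors}
\Kdim\,(g^kT/g^{k+1}T)\ge\alpha\qquad\text{for all }k\ge0 .
\end{equation}
If $Z$ is noetherian, then $T=T_n$ for some $n$. So $\Kdim T\le\alpha$, which contradicts \eqref{factors}.

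\smallskip
\noindent\textbf{Step 2.} We now treat the general case. For fixed $n$, almost all factors of the descending chain $(T_n\cap g^kT)_{k\ge0}$ have Krull dimension less than $\alpha$. So we can choose $n_1<n_2<\cdots$ such that, with
\[
A_i=T_{n_i},\qquad B_i=g^{n_{i+1}}T,\qquad D_i=g^{n_{i+1}}V,
\]
we have $\Kdim\,(A_i\cap B_i)/(A_i\cap gB_i)<\alpha$ for every $i$. Notice that
\[
D_i\subseteq A_{i+1}\cap B_i,\qquad B_i=D_i+gB_i,\qquad B_{i+1}\subseteq gB_i\subseteq B_i .
\]

If $D_i\subseteq A_i+gB_i$, then $B_i=(A_i\cap B_i)+gB_i$ by the modular law. It follows that $B_i/gB_i\cong(A_i\cap B_i)/(A_i\cap gB_i)$, against \eqref{factors}. Hence $D_i\not\subseteq A_i+gB_i$.

Let $C=\sum_j(A_j\cap B_j)$. Fix $i$, and write $C=C'+C''$, where $C'$ is the sum of the terms with $j\le i$ and $C''$ is the sum of those with $j>i$. Then $C'\subseteq A_i$ and $C''\subseteq B_{i+1}\subseteq gB_i$. Thus $D_i\not\subseteq C$. Moreover, $D_j\subseteq A_i$ for $j<i$, and so
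\[
D_i\cap(D_1+\cdots+D_{i-1}+C)\subseteq B_i\cap(A_i+C'')=(B_i\cap A_i)+C''\subseteq C .
\]
Hence the images of the $D_i$ in $Z/C$ are nonzero and their sum is direct. This contradicts Remark~\ref{facts}(2) and (3).
\end{proof}

\section{Lifting modulo the trace: the projective generator}\label{s:main}

In this section $\A$ is locally finitely generated. We first single out the morphisms that can serve as one step of a sequence as in Proposition~\ref{telescope}.

\begin{Def}
A morphism $x\colon A\to M$ between finitely generated objects is \emph{fixed} if $x=hx$ for some projective endomorphism $h$ of $M$. We denote by $\F$ the class of morphisms between finitely generated objects of the form $yx$, with $x$ fixed.
\end{Def}

Fixed morphisms are projective, by Lemma~\ref{ideal}. The class $\F$ is closed under composition, on either side, with morphisms between finitely generated objects. If $x$ and $x'$ are fixed by $h$ and $h'$, then $x\oplus x'$ is fixed by $h\oplus h'$. Hence, if $f\colon A\to N$ and $f'\colon A'\to N$ are in $\F$, so is $(f\ f')\colon A\oplus A'\to N$.

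For a finitely generated object $N$, let $\tau(N)$ be the sum of the images of all morphisms in $\F$ with target $N$. We have just seen that this sum is directed. Every morphism $f\colon M\to N$ between finitely generated objects maps $\tau(M)$ into $\tau(N)$. So we obtain an additive functor on finitely generated objects,
\[
N\mapsto\overline N=N/\tau(N),\qquad f\mapsto\overline f,
\]
and it preserves epimorphisms.

The functor $N\mapsto \overline N$ plays the part of reduction modulo a trace ideal. The following lemma says that whatever is fixed modulo $\tau$ lifts to something fixed. It is the counterpart of the lifting of projective modules modulo a trace ideal in \cite[Lemma~2.5]{Traces} and \cite[\S2]{HPW}.

\begin{Lemma}\label{lifting}
Let $h$ be a projective endomorphism of a finitely generated object $M$. Then $1-\overline h$ is a monomorphism of $\overline M$.
\end{Lemma}

\begin{proof}
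It suffices to prove that a finitely generated subobject $K\subseteq M$ with $(1-h)(K)\subseteq\tau(M)$ is contained in $\tau(M)$.

The object $(1-h)(K)$ is finitely generated, so it lies in the image of a single morphism $f\colon A\to M$ in $\F$. Write $f=yx_0$, where $x_0\colon A\to M_0$ is fixed by a projective endomorphism $h_0$ of $M_0$. Form the pullback of $1-h\colon K\to f(A)$ and the epimorphism $A\to f(A)$. It maps onto $K$, and so does one of its finitely generated subobjects $L$. We get a morphism $x\colon L\to M$ with image $K$, and a morphism $w\colon L\to A$, such that
\[
(1-h)x=yx_0w .
\]
Since $h_0x_0=x_0$, this gives
\[
\begin{pmatrix}h&yh_0\\0&h_0\end{pmatrix}\begin{pmatrix}x\\x_0w\end{pmatrix}=\begin{pmatrix}x\\x_0w\end{pmatrix}.
\]
The square matrix is a projective endomorphism of $M\oplus M_0$, by Lemma~\ref{ideal}. So the column is a fixed morphism $L\to M\oplus M_0$. Composing it with the projection onto $M$ shows that $x\in\F$. Hence $K\subseteq\tau(M)$.
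\end{proof}

\begin{Prop}\label{allfixed}
Assume that every finitely generated object has Krull dimension and is the target of a projective epimorphism. Then every projective morphism between finitely generated objects belongs to $\F$.
\end{Prop}

\begin{proof}
Let $N$ be finitely generated. After restricting to suitable subobjects, we may choose projective epimorphisms
\[
M''\xrightarrow{b'}M'\xrightarrow{b}M\xrightarrow{a}N
\]
between finitely generated objects. Since $a$ is projective and $ab$ is an epimorphism, there is $c\colon M\to M'$ with $abc=a$. Likewise, there is $c'\colon M'\to M''$ with $bb'c'=b$. Then $h=b'c'$ is a projective endomorphism of $M'$, and $b(1-h)=0$. Reducing modulo $\tau$, we get
\[
\overline a\,\overline b\,\overline c=\overline a\qquad\text{and}\qquad\overline b\,(1-\overline h)=0 .
\]
By Lemma~\ref{lifting}, $1-\overline h$ is a monomorphism. So Lemma~\ref{key} applies, with $Y=\overline M$ and $Z=\overline{M'}$, and it gives $\overline a=0$. But $\overline a$ is an epimorphism onto $\overline N$. Therefore $\tau(N)=N$.

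As $N$ is finitely generated and the sum defining $\tau(N)$ is directed, some morphism in $\F$ is an epimorphism onto $N$. Every projective morphism from a finitely generated object to $N$ factors through this epimorphism, so it belongs to $\F$.
\end{proof}

We can now prove the main result.

\begin{Th}\label{main}
Let $\A$ be a Grothendieck category with a generating set of finitely generated objects that have Krull dimension. The following statements are equivalent:
\begin{enumerate}
\item[(i)] Products are exact in $\A$.
\item[(ii)] Every finitely generated object is the target of a projective epimorphism.
\item[(iii)] Every finitely generated object is a quotient of a countably generated projective object.
\item[(iv)] $\A$ has a projective generator.
\end{enumerate}
When they hold, every projective morphism between finitely generated objects factors through a countably generated projective object.
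\end{Th}

\begin{proof}
A finitely generated object is a quotient of a finite direct sum of generators, so it has Krull dimension.

$(i)\Rightarrow(ii)$ is Proposition~\ref{effacement}.

$(ii)\Rightarrow(iii)$. We first prove the final claim of the theorem. Let $f\colon M_0\to N$ be a projective morphism between finitely generated objects. By Proposition~\ref{allfixed}, $f=y_0x_0$, where $x_0\colon M_0\to M_1$ is fixed by a projective endomorphism $h_1$ of $M_1$.

Suppose that $x_{n-1}\colon M_{n-1}\to M_n$ has been constructed and is fixed by a projective endomorphism $h_n$ of $M_n$. Apply Proposition~\ref{allfixed} to $h_n$. It gives $h_n=y_nx_n$, where $x_n\colon M_n\to M_{n+1}$ is fixed by some projective endomorphism $h_{n+1}$. Then
\[
y_nx_nx_{n-1}=h_nx_{n-1}=x_{n-1}.
\]
All the $x_n$ are projective and all the $M_n$ are finitely generated. By Proposition~\ref{telescope}, $P=\varinjlim M_n$ is a countably generated projective object through which $x_0$ factors. Hence $f$ factors through $P$.

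By (ii), for a given $N$ we can take $f$ to be an epimorphism. Then $P\to N$ is an epimorphism, and (iii) follows.

$(iii)\Rightarrow(iv)$. For each member of the generating set, choose a projective object mapping onto it, and take their direct sum.

$(iv)\Rightarrow(i)$. If $G$ is a projective generator, then $\Hom(G,-)$ preserves products, and it preserves and reflects epimorphisms. So a product of epimorphisms is an epimorphism.
\end{proof}

In a locally noetherian category, the noetherian, the finitely generated and the finitely presented objects coincide. An object $F$ is \emph{flat} if every epimorphism onto $F$ is pure, that is, if every morphism from a finitely presented object to $F$ is projective. The equivalence of (i) and (ii) below is a case of the result of \cite{MPSV} quoted in the introduction.

\begin{Cor}\label{noetherian}
The following statements are equivalent for a locally noetherian Grothendieck category $\A$:
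\begin{enumerate}
\item[(i)] Products are exact in $\A$.
\item[(ii)] Every object is a quotient of a flat object.
\item[(iii)] $\A$ has a generating set of countably generated projective objects.
\end{enumerate}
If they hold and $\A$ has a noetherian generator, then $\A$ has a countably generated projective generator.
\end{Cor}

\begin{proof}
Theorem~\ref{main} applies, by Remark~\ref{facts}(1). It gives the equivalence of (i) and (iii), as well as the last claim. Projective objects are flat, so (iii) implies (ii).

Assume (ii). Let $N$ be noetherian, and let $F\to N$ be an epimorphism with $F$ flat. Some noetherian subobject $M\subseteq F$ maps onto $N$. The inclusion $M\to F$ is projective, hence so is $M\to N$. Thus statement (ii) of Theorem~\ref{main} holds.
\end{proof}

\section{Idempotent ideals of one-sided noetherian rings}\label{s:rings}

We start by recalling some classical facts on Gabriel quotients, cf.\ \cite{Gabriel,Roos65}.

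\begin{Lemma}\label{quotient}
Let $\A$ have exact products, and let $\T$ be a localizing subcategory closed under products. Let $q\colon\A\to\A/\T$ be the quotient functor. Then:
\begin{enumerate}
\item[(i)] $\A/\T$ has exact products, and $q$ has a left adjoint $\ell$.
\item[(ii)] If $X\ne0$ is projective in $\A/\T$, then $\ell X$ is a nonzero projective object, and $\Hom(\ell X,T)=0$ for all $T\in\T$.
\item[(iii)] If $M$ is noetherian, or has Krull dimension, then the same is true of $qM$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i). Let $s$ be the right adjoint of $q$, so that $qs\cong\mathrm{Id}$. For any family $(M_i)$, the units $M_i\to sqM_i$ have kernel and cokernel in $\T$. By our hypotheses, so does their product $\prod M_i\to s(\prod qM_i)$. Thus $q$ preserves products. Being exact, it preserves all limits, and it has a left adjoint by the special adjoint functor theorem.

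If $X_i\to Y_i$ are epimorphisms in $\A/\T$, the morphisms $sX_i\to sY_i$ have cokernels in $\T$, and so does their product. Applying $q$, we see that $\prod X_i\to\prod Y_i$ is an epimorphism.

(ii). We have $\Hom(\ell X,-)\cong\Hom(X,q-)$. This functor is exact, vanishes on $\T$, and does not vanish at $sX$.

(iii). The subobjects of $qM$ correspond, in an order-preserving way, to the subobjects $U\subseteq M$ such that $M/U$ has no nonzero subobject in $\T$. Both properties pass from a partially ordered set to its subsets.
\end{proof}

\begin{Cor}
Let $\A$ be locally noetherian with exact products. The localizing subcategories of $\A$ closed under products are exactly the classes $\{M\mid\Hom(P,M)=0\}$, with $P$ projective.
\end{Cor}

\begin{proof}
Any such class is localizing and closed under products. Conversely, given $\T$, the category $\A/\T$ is locally noetherian with exact products. By Corollary~\ref{noetherian} it has a projective generator $X$. Take $P=\ell X$.
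\end{proof}

If $I$ is an idempotent ideal of a ring $R$, then $\T_I=\{M\in\Mod R\mid MI=0\}$ is a localizing subcategory closed under products. The passage from a projective generator of the quotient to a trace ideal in the next proof is part of \cite[Theorem~5.7]{MPSV}.

\begin{Th}\label{trace}
Let $R$ be a ring such that $R_R$ has Krull dimension. Let $I$ be an idempotent ideal that is finitely generated as a right ideal. Then $I$ is the trace of a countably generated projective right $R$-module.

In particular, the following statements are equivalent for an ideal $I$ of a right noetherian ring:
\begin{enumerate}
\item[(i)] $I=I^2$.
\item[(ii)] $I$ is the trace of a countably generated projective right module.
\item[(iii)] $I$ is the trace of a countably generated projective left module.
\end{enumerate}
\end{Th}

\begin{proof}
Let $q\colon\Mod R\to\Mod R/\T_I$ be the quotient functor. The object $qR$ is a generator, and it has Krull dimension by Lemma~\ref{quotient}. For a right ideal $L$, we have $qL=qR$ if and only if $I\subseteq L$. Since $I_R$ is finitely generated and $q$ preserves directed sums, $qR$ is finitely generated.

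By Theorem~\ref{main}, there is an epimorphism $X\to qR$ with $X$ projective. Let $f\colon P=\ell X\to R$ be the adjoint morphism. The module $P$ is projective, and $\Hom(P,P/PI)=0$. So $P=PI$, and hence $\Tr(P)\subseteq I$. The epimorphism $X\to qR$ factors through $qf$, so $qf$ is an epimorphism. This means that $I\subseteq f(P)$. Therefore $\Tr(P)=I$.

By Kaplansky's theorem \cite{Kap}, $P$ is a direct sum of countably generated modules. As $I_R$ is finitely generated, the traces of finitely many of them add up to $I$. This proves the first claim, and with it $(i)\Rightarrow(ii)$.

Whitehead's theorem \cite[Corollary~2.7]{Whitehead} states that an idempotent ideal that is finitely generated on one side is the trace of a countably generated projective module on the other side. This gives $(i)\Rightarrow(iii)$. Finally, the trace of a projective module is always idempotent.
\end{proof}

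Our last application needs some terminology from \cite{Fair} and \cite[\S3]{HPW}. Let $I$ be the trace of a countably generated projective right module $Q$. A countably generated projective right module $P$ is \emph{$I$-big} if $P\cong P\oplus Q^{(\omega)}$. We call $P$ \emph{relatively big} if, for some such $I$, it is $I$-big and $P/PI$ is finitely generated. We use three known results.
\begin{enumerate}
\item[(a)] Over any ring, $P\mapsto(I,P/PI)$ gives a bijection between the isomorphism classes of relatively big modules and the pairs formed by the trace $I$ of a countably generated projective right module and the isomorphism class of a finitely generated projective right $R/I$-module \cite[\S3]{HPW}.
\item[(b)] Over any ring $R$, projective modules $P$ and $P'$ with $P/PJ(R)\cong P'/P'J(R)$ are isomorphic \cite[Theorem~2.3]{Radical}.
\item[(c)] Let $R$ be semilocal with $s$ simple right modules, up to isomorphism. For a countably generated projective right module $P$, let $\mathbf{dim}\,P\in(\No\cup\{\infty\})^s$ list their multiplicities in $P/PJ(R)$. The vectors $\mathbf{dim}\,P$, for $P$ relatively big, are the solutions of a finite system of homogeneous linear equations and congruences with coefficients in $\No$. See \cite[Theorem~7.7]{HP} and \cite[\S4]{HPW}.
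\end{enumerate}

The construction of the ideal $I$ in the next proof follows P\v r\'\i hoda \cite{Fair}. The new point is that $I$ is a trace on the correct side.

\begin{Cor}\label{semilocal}
Let $R$ be a right noetherian semilocal ring. Then every countably generated projective right $R$-module is relatively big. Consequently:
\begin{enumerate}
\item[(i)] These modules are classified, up to isomorphism, by the pairs formed by an idempotent ideal $I$ and the isomorphism class of a finitely generated projective right $R/I$-module.
\item[(ii)] The map $\mathbf{dim}$ identifies the monoid of their isomorphism classes with the set of solutions in $(\No\cup\{\infty\})^s$ of a finite system of homogeneous linear equations and congruences.
\end{enumerate}
\end{Cor}

\begin{proof}
Let $J=J(R)$. Write the given module $P$ as the image of a column-finite idempotent matrix $(a_{ij})_{i,j\ge1}$. Let $I_k$ be the ideal generated by the entries $a_{ij}$ with $i>k$. For an ideal $K$, the module $P/PK$ is the image of the matrix reduced modulo $K$. So $P/PK$ is finitely generated if and only if $I_k\subseteq K$ for some $k$.

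The ring $R/J$ has finitely many ideals, so $I_k+J$ is constant for $k\ge k_0$, say. Choose $k\ge k_0$ such that $a_{il}=0$ whenever $i>k$ and $l\le k_0$, and put $I=I_k$. For $i>k$ we have $a_{ij}=\sum_{l>k_0}a_{il}a_{lj}\in I\,I_{k_0}$. Hence
\[
I=I\,I_{k_0}\subseteq I^2+IJ .
\]
Since $I_R$ is finitely generated, Nakayama's lemma gives $I=I^2$. Also, $P/PI$ is finitely generated.

By Theorem~\ref{trace}, there is a countably generated projective right module $Q$ with trace $I$. Let $V$ be a simple quotient of $Q$. Since $Q=QI$, we have $I\not\subseteq\ann V$. As $J\subseteq\ann V$, it follows that no $I_l$ is contained in $\ann V$. So $P/P\ann V$ is not finitely generated, that is, $V$ has infinite multiplicity in $P/PJ$.

Thus $P$ and $P\oplus Q^{(\omega)}$ are isomorphic modulo $J$. By (b) they are isomorphic, and so $P$ is relatively big. Statement (i) now follows from (a) and Theorem~\ref{trace}. Statement (ii) follows from (b) and (c).
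\end{proof}

\section{An example: Gabriel dimension is not enough}\label{s:example}

If every nonzero object of a Grothendieck category contains a nonzero noetherian subobject, then the category has Gabriel dimension, cf.\ \cite{Gabriel,GR}. One might expect this weaker condition to suffice in Theorem~\ref{main}. It does not. To see this, we impose the equations used in the proof of Proposition~\ref{allfixed}, and no others.

\begin{Ex}\label{example}
There is a nonzero locally finitely presented Grothendieck category $\G$ such that:
\begin{enumerate}
\item[(i)] products are exact in $\G$;
\item[(ii)] every nonzero object of $\G$ contains a nonzero noetherian subobject;
\item[(iii)] $\G$ has no nonzero projective object.
\end{enumerate}
\end{Ex}

\begin{proof}
Fix a field $F$. Let $R$ be the $F$-algebra, without identity, generated by orthogonal idempotents $e_n$ and arrows $b_n\in e_nRe_{n+1}$ and $c_n\in e_{n+1}Re_n$, for $n\ge0$, subject to
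\[
b_nb_{n+1}c_{n+1}=b_n\qquad(n\ge0).
\]
Let $\Mod R$ be the category of right modules $M$ with $M=\bigoplus_nMe_n$. It is a Grothendieck category, with projective generators $e_nR$.

The ideal $I$ generated by the $b_n$ is idempotent. Put $\G=\Mod R/\T_I$, with quotient functor $q$. Then (i) holds by Lemma~\ref{quotient}.

\smallskip
\noindent\textbf{Step 1.} \emph{A basis of $R$.}
A path is determined by its left vertex and a word in $b$ and $c$, so we omit the subscripts. Put $t=bc$; the relations read $bt=b$. The rule $bbc\to b$ shortens words and has no overlap with itself. By the diamond lemma \cite{Bergman}, the paths not containing $bbc$ form a basis of $R$. We call them \emph{normal}. A normal path is written uniquely as
\[
w=t^{j_r}c\,t^{j_{r-1}}c\cdots c\,t^{j_1}b^m,\qquad r\ge1,\quad j_1,\dots,j_r,m\ge0 .
\]
Put $\nu(w)=(m,j_1,\dots,j_r)$. Whenever the products $cw$ and $bw$ are nonzero, their normal forms satisfy
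\begin{equation}\label{nu}
\nu(cw)=(m,j_1,\dots,j_r,0),\qquad
\nu(bw)=\begin{cases}(m,j_1,\dots,j_{r-2},j_{r-1}+1)&\text{if }r\ge2,\\ (m+1,0)&\text{if }r=1.\end{cases}
\end{equation}
In particular $I\ne0$. Since $I=I^2$, the module $I$ is not in $\T_I$, and so $\G\ne0$.

\smallskip
\noindent\textbf{Step 2.} \emph{Proof of (iii).}
Order the finite sequences of integers lexicographically, a proper initial segment being smaller. By \eqref{nu}, multiplying a normal path on the left by a path of positive length gives either $0$ or a normal path with a strictly larger value of $\nu$.

If $\G$ had a nonzero projective object, Lemma~\ref{quotient} would give a projective module $P\ne0$ with $P=PI$. Write $P$ as the image of a column-finite idempotent matrix $(a_{\lambda\mu})$ acting on a direct sum of modules $e_nR$. Its columns lie in $P=PI$, so its entries lie in $I$. Hence they are linear combinations of paths of positive length.

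A nonzero element $(x_\lambda)$ of $P$ satisfies $x_\lambda=\sum_\mu a_{\lambda\mu}x_\mu$ for all $\lambda$. Among the finitely many normal paths occurring in the $x_\lambda$, take one with the least value of $\nu$. It occurs on the left-hand side of one of these equations, but on no right-hand side. This is a contradiction.

\smallskip
\noindent\textbf{Step 3.} \emph{Proof of (ii).}
Let $N_n\subseteq e_nR$ be the span of the normal paths with $r\ge2$. Then $N_0=0$, and for $n\ge1$
\[
N_n=\bigoplus_{j\ge0}t^jc_{n-1}R\cong(e_{n-1}R)^{(\omega)} .
\]
The module $e_nR/N_n$ has basis $\{t^jb^m\mid j,m\ge0\}$. Identify its component at the vertex $n+m$ with the polynomial ring $F[X]$, by $t^jb^m\mapsto X^j$. Right multiplication by $b$ is the identity map from component $m$ to component $m+1$. Right multiplication by $c$ is the identity map from component $m+1$ to component $m$ if $m\ge1$. It is multiplication by $X$ from component $1$ to component $0$, and it is zero on component $0$.

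So a submodule is given by subspaces $V_m\subseteq F[X]$ with
\[
V_1=V_2=\cdots\qquad\text{and}\qquad XV_1\subseteq V_0\subseteq V_1 .
\]
Both $V_0$ and $V_1$ are then ideals of $F[X]$. Hence $e_nR/N_n$ is noetherian.

Consider the class of objects of $\G$ all of whose nonzero quotients contain a nonzero noetherian subobject. It contains the noetherian objects, and it is closed under quotients, extensions and direct sums. By Lemma~\ref{quotient}(iii) and induction on $n$, it contains every $q(e_nR)$. These objects generate $\G$, so (ii) holds.

\smallskip
\noindent\textbf{Step 4.} \emph{$\G$ is locally finitely presented.}
A normal path starting at $n$ and containing $b$ begins with $c^jb$ for a unique $j\le n$. Left multiplication by $c$ is injective on the normal paths to which it applies. Therefore
\[
e_nI=\bigoplus_{j=0}^ne_nc^jbR\cong\bigoplus_{i=0}^nb_iR .
\]
By \eqref{nu}, two normal paths starting at $i+1$ have the same product with $b_i$ if and only if they differ at most in the exponent $j_r$. So the kernel of left multiplication by $b_i$ on $e_{i+1}R$ is $(e_{i+1}-b_{i+1}c_{i+1})R$. Thus $e_nI$ is finitely presented.

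The submodule $e_nI$ is the smallest one with quotient in $\T_I$. Hence the right adjoint of $q$ identifies $\G$ with the category of modules $M$ for which $\Hom(e_nR,M)\to\Hom(e_nI,M)$ is bijective for all $n$. Since $e_nR$ and $e_nI$ are finitely presented, this category is closed under direct limits in $\Mod R$. It follows that each functor $\Hom(q(e_nR),-)$ preserves direct limits. So the generators $q(e_nR)$ are finitely presented.
\end{proof}

\begin{Rem}
In Example~\ref{example}, the generators $q(e_nR)$ with $n\ge1$ contain the infinite direct sums $q(N_n)$. Infinite direct sums are exactly what Step~2 of the proof of Lemma~\ref{key} has to exclude. Notice also that each $e_nI$ is a finitely presented right module, while $I$ is not the trace of any projective right module. So, at least for rings with enough idempotents, Theorem~\ref{trace} fails without a chain condition.
\end{Rem}

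\end{document}
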